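\documentclass[12pt,leqno]{article}
\usepackage{mathtools,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\BQ}{\mathcal{BQ}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\RPS}{\mathcal{RPS}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sr}{\mathsf{s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Log}{Log}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Roman{introthm}}
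\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\setlist[enumerate]{label=\textup{(\alph*)},nosep,leftmargin=*}

\title{The Q-conditions and primitive stability\\ in symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee--Xu and Series proved that a representation of the rank two free group into $\PSL(2,\C)$ satisfies Bowditch's Q-conditions exactly when it is primitive stable. We prove that, up to a set of measure zero, this holds in every symmetric space of non-compact type. In fact, almost every character is either primitive stable or recurrent under the outer automorphism group. For complex groups we determine the interior of the primitive stable set exactly. We then show that the exceptional set cannot be removed, by constructing a linear representation that is primitive displacing but not primitive stable.
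\end{abstract}

\tableofcontents

\section{Introduction}

Let $\F_2$ be the free group with basis $(a,b)$, let $X$ be a symmetric space of non-compact type, and let $G$ be the identity component of its isometry group. Precomposition gives an action of $\Out(\F_2)$ on the space of characters
\[
\X=\Hom(\F_2,G)/G .
\]
We give $\X$ the quotient topology and the measure class coming from the Haar measure of $G\times G$. Both are preserved by the action.

For $G=\PSL(2,\C)$, domains of discontinuity larger than the Schottky space were found in two ways. The \emph{Q-conditions} of Bowditch \cite{Bow} and Tan, Wong and Zhang \cite{TWZ} amount to asking that the translation lengths of primitive classes be positive and tend to infinity. Minsky's \emph{primitive stability} \cite{Min} asks that an orbit map send the axes of primitive elements to uniform quasi-geodesics. Lee and Xu \cite[Theorem I]{LX} and, independently, Series \cite{Ser} proved that the two are equivalent. Schlich \cite{Sch22,Sch25} extended the equivalence to geodesic Gromov hyperbolic visibility spaces, which include the symmetric spaces of rank one. See also Fl\'echelles \cite{Fle} and the survey \cite{CMS}.

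Both conditions make sense for every $X$. So does an intermediate one, introduced in \cite[Section 5.5]{LX}: a representation is \emph{primitive displacing} if the translation lengths of primitive elements grow linearly with their cyclically reduced lengths. Lee and Xu asked for which metric spaces this is equivalent to primitive stability. In higher rank there is no Morse lemma for arbitrary quasi-geodesics, so we also single out the \emph{robustly primitive stable} representations, for which the quasi-geodesic constants are uniform on a neighborhood. The corresponding subsets of $\X$ satisfy
\[
\RPS\subset\PS\subset\PD\subset\BQ,
\]
and $\RPS$ is a domain of discontinuity (Proposition~\ref{prop:easy}).

A character $\chi$ is \emph{recurrent} if $\chi\circ\psi_n\to\chi$ for some sequence of distinct $\psi_n\in\Out(\F_2)$. No character in $\BQ$ is recurrent. Our main theorem is the following.

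\begin{introthm}\label{I}
For every symmetric space $X$ of non-compact type, almost every character is either robustly primitive stable or recurrent. Consequently,
\[
\RPS=\PS=\PD=\BQ\quad\text{up to sets of measure zero},
\]
and every domain of discontinuity for $\Out(\F_2)$ in $\X$ is contained in $\RPS$ up to a set of measure zero.
\end{introthm}

\begin{remark}
(a) Nothing is assumed about the commutator, about discreteness, or about the rate at which the translation lengths tend to infinity.

\noindent(b) We use the metric definition of primitive stability, as in the question of Lee and Xu. There is also a stronger definition modeled on Anosov representations \cite{GGKW,KK}. Theorem~\ref{I} would be false with that one; see Section~\ref{sec:anosov}.
\end{remark}

Here is the idea of the proof. For a hyperbolic one-holed torus, the lengths of primitive elements extend to a norm on homology \cite{MR}, and a norm grows linearly. Totally positive representations have similar convexity properties. We use a chart of Fock--Goncharov type \cite{FG}, in which they are the points with positive coordinates. Outside a set of \emph{finite} invariant measure, the size of a rational function at a point of the chart is determined, up to a logarithmic error, by its growth on the positive points. Almost every non-recurrent orbit meets this set only finitely often. Its length function is therefore convex up to logarithmic errors, and this forces linear growth. The avalanche principle then produces quasi-geodesics.

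\bigskip

The second part of the paper concerns the exceptional set. Call $\rho$ \emph{transverse} if, for every basis $(x,y)$ of $\F_2$, there is a linear representation of $G$ in which $\rho(x)$ is proximal and $\rho(y)$ does not send the attracting line of $\rho(x)$ into its repelling hyperplane (Definition~\ref{def:transverse}).

\begin{introthm}\label{II}
If $G$ is a complex Lie group, then
\[
\RPS=\operatorname{int}\PS=\operatorname{int}\PD=\{[\rho]\in\PD\mid\rho\text{ is transverse}\}.
\]
If $X$ is a product of symmetric spaces of rank one, then $\RPS=\PS=\PD$.
\end{introthm}

For $\PSL(2,\C)$ one has $\PD=\BQ$ by \cite{Bow,TWZ}, so this contains the theorem of Lee--Xu and Series. One would like to have $\PS=\PD$ for every symmetric space, without discarding null sets or passing to interiors. This is false.

\begin{introthm}\label{III}
For some $d$ there is a primitive displacing representation $\F_2\to\PSL(d,\R)$ that is not primitive stable. It sends infinitely many distinct subwords of primitive axes to one and the same element.
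\end{introthm}

Section~\ref{sec:words} collects classical facts on primitive words. Section~\ref{sec:reps} constructs the chart and studies its positive points. Section~\ref{sec:ps} gives the definitions and a criterion for robust primitive stability. Theorems~\ref{I}, \ref{II} and \ref{III} are proved in Sections~\ref{sec:pf1}, \ref{sec:pf2} and \ref{sec:pf3}.

\section{Primitive elements and Christoffel words}\label{sec:words}

The material of this section is classical; see \cite[Section 2]{LX} and \cite[Chapter 2]{Lot}.

\subsection{Slopes}

By a theorem of Nielsen, abelianization identifies $\Out(\F_2)$ with $\GL(2,\Z)$, conjugacy classes of bases of $\F_2$ with bases of $\Z^2$, and conjugacy classes of primitive elements with primitive vectors. The moves
\[
L(x,y)=(x,xy),\qquad R(x,y)=(xy,y)
\]
generate $\SL(2,\Z)$. The \emph{slope} of a primitive element $w$ is the line in $\R^2$ through its vector, and the cyclically reduced length $\|w\|$ is the $\ell^1$-norm of this vector. If $w$ is cyclically reduced, its \emph{axis} is the bi-infinite word $\cdots www\cdots$. We write $|u|$ for the word length of $u$.

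Repeated application of $L$ and $R$ to $(a,b)$ and $(a^{-1},b)$ produces the \emph{Christoffel bases}, whose members are the \emph{Christoffel words}. Every rational slope is represented by a Christoffel word. Up to conjugacy and inversion, a primitive element other than $a$ has the form
\begin{equation}\label{eqn:form}
a^{\pm k_1}b\cdots a^{\pm k_q}b,\qquad k_i=\lfloor ip/q\rfloor-\lfloor (i-1)p/q\rfloor,
\end{equation}
with a common sign and coprime $p\ge0$, $q\ge1$. The $k_i$ take at most two consecutive values, and the periodic sequence $(k_i)$ is \emph{balanced}: its sums over two intervals of equal length differ by at most one.

\subsection{Words near a given slope}

For an irrational slope $\xi$, let $\mathcal L_\xi$ be the set of finite subwords of the Sturmian words of slope $\xi$. These are positive words in $\{a,b\}$ or in $\{a^{-1},b\}$.

\begin{lemma}\label{lem:words}
\begin{enumerate}
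\item For each rational slope and each of its two sides, there is a Christoffel basis $(x,y)$ or $(y,x)$, with $x$ of that slope, having the following property. For every $n$, the axes of Christoffel words of sufficiently close slope on that side are positive words in $\{x,y\}$ in which successive $y$'s are separated by at least $n$ copies of $x$.
\item For every irrational $\xi$ and every $n$, the subwords of length $n$ of the axis of a Christoffel word of slope sufficiently close to $\xi$ belong to $\mathcal L_\xi$.
\item For every irrational $\xi$ there are infinitely many $q$ such that each word of length $3q$ in $\mathcal L_\xi$ contains all words of length less than $q$ in $\mathcal L_\xi$.
\end{enumerate}
\end{lemma}

Part (a) holds because the Christoffel words between $x$ and $x^ny$ (or $yx^n$) are positive in these two words. Part (b) follows from the description of all these words as codings of rotations. Part (c) follows from the theorem of Morse and Hedlund \cite{MH}: if $q_j$ are the denominators of the convergents of the frequency of $b$, and $q_j\le n<q_{j+1}$, then every word of length $q_{j+1}+q_j+n-1$ in $\mathcal L_\xi$ contains all those of length $n$.

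\section{Representations of \texorpdfstring{$\F_2$}{F2} into semisimple groups}\label{sec:reps}

We identify a representation $\rho$ with the pair $(\rho(a),\rho(b))$. The goal of this section is a chart on the space of pairs that carries an invariant volume form, together with estimates at its positive points.

\subsection{Lengths and diagonal coefficients}

Let $\GG$ be the adjoint group of the complexified Lie algebra $\mathfrak g$ of $G$, so that $G=\GG(\R)^0$. Fix $o\in X$ and an inner product on $\mathfrak g$ invariant under the stabilizer of $o$. Put
\[
|g|=\log\|\Ad g\|,\qquad \ell(g)=\lim_{k\to\infty}|g^k|/k,\qquad \tau(g)=\tr\Ad g .
\]
Thus $\ell(g)$ is the logarithm of the spectral radius of $\Ad g$, and $\ell(g^{-1})=\ell(g)$. For $g\in G$, the Cartan decomposition shows that $|g|$ and $d_X(o,go)$ agree up to a bounded factor. Hence so do $\ell(g)$ and the translation length of $g$ on $X$.

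A regular semisimple $x\in\GG$ lies in a unique maximal torus. Let $\Phi$ be its root system, and let $\Pi_\nu$, for $\nu\in\Phi\cup\{0\}$, be the projections of $\mathfrak g$ onto the weight spaces. For $y\in\GG$ set
\[
c_\nu(x,y)=\tr(\Pi_\nu\Ad y).
\]
Writing $x^\nu$ for the value of a weight at $x$, we have
\begin{equation}\label{eqn:c}
\sum_\nu c_\nu(x,y)=\tau(y),\qquad c_\nu(x,x^ky)=x^{k\nu}c_\nu(x,y),\qquad c_\nu(x,y^{-1})=c_{-\nu}(x,y).
\end{equation}
The last identity comes from transposing with respect to the Killing form.

\subsection{Total positivity}

Choose opposite Borel subgroups $B^\pm=TU^\pm$ of $\GG$ and Chevalley generators $E_i,F_i$. These choices are unrelated to the real form $G$. Put $e_i(p)=\exp(pE_i)$ and $f_i(p)=\exp(pF_i)$, and write $g\cdot B=gBg^{-1}$. Fix a reduced expression $\sw_0=\sr_{i_1}\cdots\sr_{i_N}$ for the longest element of the Weyl group.

Let $U^+_{>0}$ be the set of products $e_{i_1}(p_1)\cdots e_{i_N}(p_N)$ with all $p_j>0$, and define $U^-_{>0}$ in the same way using the $f_i$. Let $T_{>0}\subset T$ be the subgroup on which all roots are positive. We need three results of Lusztig.
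\begin{enumerate}[label=\textup{(L\arabic*)}]
\item The sets $U^\pm_{>0}$ do not depend on the reduced expression. They are semigroups normalized by $T_{>0}$, and $\GG_{>0}:=U^+_{>0}T_{>0}U^-_{>0}=U^-_{>0}T_{>0}U^+_{>0}$ \cite[Section 2]{Lus}.
\item Every element of $\GG_{>0}$ is regular semisimple and lies in $\bar m\cdot B^+$ for some $\bar m\in U^-_{>0}$ \cite[5.6 and 8.9]{Lus}.
\item There is a basis of $\mathfrak g$ consisting of weight vectors in which all $\ad E_i$ and $\ad F_i$ have non-negative entries; see \cite{Geck}.
\end{enumerate}

Call a birational self-map of an algebraic torus \emph{unimodular} if it preserves the form $\bigwedge dz_j/z_j$ up to sign. Examples are inverting a coordinate, and multiplying one coordinate by a non-zero rational function of the others. The elements $e_i(p)$ and $f_j(q)$ commute when $i\ne j$, and a computation in $\SL_2$ gives
\begin{equation}\label{eqn:swap}
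e_i(p)f_i(q)=f_i\Big(\frac{q}{1+pq}\Big)\,e_i\big(p(1+pq)\big)\,\alpha_i^\vee(1+pq).
\end{equation}
In the coordinates $(pq,p)$ this change of parameters is visibly unimodular. Moving a torus element across a factor only rescales the parameter of that factor. Therefore \emph{moving $e$'s past $f$'s in a product, and collecting the torus factors, changes the parameters by a unimodular map}. This map restricts to a bijection on positive parameters.

\begin{lemma}\label{lem:twist}
There is a unimodular map $p\mapsto q$ of $(\C^*)^N$, restricting to a bijection of $\R_{>0}^N$, such that $u=e_{i_1}(p_1)\cdots e_{i_N}(p_N)$ and $\bar u=f_{i_N}(q_N)\cdots f_{i_1}(q_1)$ satisfy $u\cdot B^-=\bar u\cdot B^+$.
\end{lemma}

\begin{proof}
In $\SL_2$ one checks that $e_i(p)\sr_i\in f_i(1/p)\,T\,e_i(\C)$. If $\sr_i\sw$ is longer than $\sw$, then $e_i(\C)\subset\sw\cdot B^+$, and so $e_i(p)\sr_i\sw\cdot B^+=f_i(1/p)\sw\cdot B^+$. Apply this to the last factor of $u$ in $u\cdot B^-=u\,\sr_{i_N}\cdots\sr_{i_1}\cdot B^+$. Move the new factor $f_{i_N}$ to the far left, and move the torus factors to the right, where they are absorbed. The result has the form
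\[
f_{i_N}(q_N)\,e_{i_1}(p_1')\cdots e_{i_{N-1}}(p'_{N-1})\,\sr_{i_{N-1}}\cdots\sr_{i_1}\cdot B^+ .
\]
Repeat until no factor $e_i$ is left.
\end{proof}

Let $\varepsilon\in T$ take the value $-1$ on every simple root. The anti-automorphism $\iota(g)=\varepsilon g^{-1}\varepsilon$ fixes each $e_i(p)$ and $f_i(p)$. Applying it to Lemma~\ref{lem:twist} gives a second correspondence $v\leftrightarrow\bar v$ between products of $e$'s and products of $f$'s, with the same properties, such that $v^{-1}\cdot B^-=\bar v^{-1}\cdot B^+$. In particular,
\begin{equation}\label{eqn:flags}
U^+_{>0}\cdot B^-=U^-_{>0}\cdot B^+,\qquad (U^+_{>0})^{-1}\cdot B^-=(U^-_{>0})^{-1}\cdot B^+ .
\end{equation}

\subsection{A chart and its volume form}

What follows is a version of the coordinates of Fock and Goncharov \cite{FG} for the once-punctured torus. We verify directly the properties that we need.

The parameters of $u$ and $v$, together with $t_1,t_2\in T$, form a torus $\widehat\TT=(\C^*)^{2N}\times T^2$. To a point of it we assign the pair
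\begin{equation}\label{eqn:chart}
x=\bar u\,t_1v,\qquad y=u\,t_2\bar v .
\end{equation}
By construction,
\begin{equation}\label{eqn:glue}
x\cdot B^+=y\cdot B^-,\qquad x^{-1}\cdot B^-=y^{-1}\cdot B^+ .
\end{equation}
Since $\GG$ is adjoint, conjugation by $T$ acts on $\widehat\TT$ as translation by a subtorus isomorphic to $T$. The quotient $\TT$ is a torus of dimension $D=\dim\GG$. Choose coordinates $\TT=(\C^*)^D$, and put $\omega=\bigwedge dz_j/z_j$ and $\TT_{>0}=\R_{>0}^D$. Formula \eqref{eqn:chart} defines a rational map $\pi$ from $\TT$ to the complex character variety $\XX=\GG^2/\!\!/\GG$, which also has dimension $D$.

\begin{proposition}\label{prop:chart}
The map $\pi$ is dominant and generically finite. There are unimodular maps $\widehat L,\widehat R$ of $\TT$ with $\pi\widehat L=L\pi$ and $\pi\widehat R=R\pi$.
\end{proposition}

\begin{proof}
By \eqref{eqn:glue}, the commutator $\kappa=(y^{-1}x)(yx^{-1})$ lies in $B^-$. We have $u^{-1}\bar u\in B^-\sw_0$ and $\bar vv^{-1}\in\sw_0B^-$. Substituting \eqref{eqn:chart}, we find that the $T$-component of $\kappa$ is $\sw_0(t_1t_2)\cdot(t_1t_2)^{-1}$ times a function of $(u,v)$. Let $t_1$ vary along the sum of the positive coroots, which $\sw_0$ negates. We see that $\kappa$ is regular semisimple at a generic point.

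Such a $\kappa$ lies in finitely many Borel subgroups, and each choice of one as $B^-$ determines $B^+=yx^{-1}\cdot B^-$. The pair $(x,y)$ determines the factors in \eqref{eqn:chart}, and these generically determine their parameters up to finite ambiguity. So a generic point of $\TT$ is conjugate to only finitely many others. Counting dimensions, the conjugates of the pairs \eqref{eqn:chart} are dense in $\GG^2$, which proves the first claim.

Conjugating $R(x,y)$ by $\bar v$ gives
\[
x'=\bar v\bar u\,t_1\,vu\,t_2\in U^-t_1t_2U^+,\qquad y'=\bar v\,u\,t_2 .
\]
This pair satisfies \eqref{eqn:glue}, because $\bar u\cdot B^+=u\cdot B^-$ and $v^{-1}\cdot B^-=\bar v^{-1}\cdot B^+$. Use \eqref{eqn:swap} to write $y'=u't_2'\bar v'$. The equations \eqref{eqn:glue} determine the two unipotent factors of $x'$ from $y'$, so $(x',y')$ is the pair with data $(u',\bar v',t_1t_2,t_2')$. The map $(u,\bar v,t_1,t_2)\mapsto(u',\bar v',t_1t_2,t_2')$ is unimodular, and so is the passage between $v$ and $\bar v$.

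Likewise $L(x,y)$ is conjugate to $(v\bar ut_1,\;vu\,t_2\,\bar v\bar u\,t_1)$, which satisfies \eqref{eqn:glue}. Refactoring its first entry gives a unimodular map in the coordinates $(\bar u,v,t_1,t_2)$. Both maps commute with the action of $T$ on $\widehat\TT\cong T\times\TT$, so they descend to unimodular maps of $\TT$.
\end{proof}

\subsection{The positive points}

At a point of $\TT_{>0}$, both $x$ and $y$ lie in $\GG_{>0}$. For $\PSL_2$ the next lemma says that their axes cross.

\begin{lemma}\label{lem:cross}
Let $x,y\in\GG_{>0}$ satisfy \eqref{eqn:glue}. Then each of $(x,y)$ and $(y,x)$ is conjugate to a pair in $T_{>0}\times\GG_{>0}$.
\end{lemma}

\begin{proof}
The automorphism exchanging $e_i(p)$ and $f_i(p)$ preserves positivity and exchanges the roles of $x$ and $y$ in \eqref{eqn:glue}. So it is enough to treat $(y,x)$.

Write $x=\bar ut_1v$ with positive factors. Applying (L2) to $y$ and to $\iota(y)$, and using \eqref{eqn:flags}, we find $\bar m\in U^-_{>0}$ and $n\in U^+_{>0}$ such that
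\[
y\bar m=\bar m\beta,\qquad ny=\beta'n,\qquad \beta\in B^+,\ \beta'\in B^- .
\]
Both products lie in $\GG_{>0}$. By uniqueness of the decomposition in $U^-TU^+$, we have $\beta\in T_{>0}U^+_{>0}$ and $\beta'\in U^-_{>0}T_{>0}$. By \eqref{eqn:glue},
\[
\bar m^{-1}\bar u\cdot B^+=\bar m^{-1}y\cdot B^-=\beta\cdot B^-,\qquad
nv^{-1}\cdot B^-=ny^{-1}\cdot B^+=\beta'^{-1}\cdot B^+ .
\]
Hence \eqref{eqn:flags} gives $\bar m^{-1}\bar u\in U^-_{>0}$ and $vn^{-1}\in U^+_{>0}$.

Write $n\bar m=\bar m'hn'$ with positive factors, and put $g=\bar mn'^{-1}=n^{-1}\bar m'h$. Then $g^{-1}yg$ lies in $B^+\cap B^-$ and has the same $T$-component as $\beta$, so it belongs to $T_{>0}$. Finally,
\[
g^{-1}xg=n'\,(\bar m^{-1}\bar u)\,t_1\,(vn^{-1})\,\bar m'h\in\GG_{>0}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:positive}
\begin{enumerate}
\item At each point of $\TT_{>0}$, the eigenvalues of $\Ad y$ and the numbers $c_\nu(x,y)^{\pm1}$, $\nu\in\Phi$, lie in $(0,\tau(y)]$. The same holds with $x$ and $y$ exchanged.
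\item The function $\tau(x)+\tau(y)$ is proper on $\TT_{>0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:cross}, $y$ is conjugate into $T_{>0}$, which settles the eigenvalues. We may also conjugate so that $x\in T_{>0}$ and $y\in U^+_{>0}hU^-_{>0}$ with $h\in T_{>0}$. By (L3), $\Ad y\ge\Ad h$ entrywise. Thus all $c_\nu$ are positive, and $c_\nu c_{-\nu}\ge h^\nu h^{-\nu}=1$. Their sum is $\tau(y)$, and (a) follows. From \eqref{eqn:c} we also obtain $\tau(xy)\le\tau(x)\tau(y)$.

(b) Consider a sequence of positive pairs \eqref{eqn:chart} with $\tau(x)$ and $\tau(y)$ bounded. By (L3), $t_1^\nu\le\tau(x)$ and $t_2^\nu\le\tau(y)$ for all roots, so $t_1,t_2$ stay in a compact set. Let $P_i$ be the sum of the parameters of the factors $e_i$ in $u$ and $v$, and let $Q_i$ be the corresponding sum for $f_i$ in $\bar u$ and $\bar v$. Again by (L3),
\[
\tau(xy)=\tau(\bar v\bar u\,t_1\,vu\,t_2)\ge c\,P_iQ_i\tr(\ad F_i\ad E_i)
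\]
with $c>0$ constant. The last trace is positive, so $P_iQ_i$ is bounded. Conjugate by $T_{>0}$ to make every $P_i=1$. After passing to a subsequence, the parameters of $u,v,\bar u,\bar v$ then converge in $[0,\infty)$.

Suppose that a parameter of $u$ tends to zero. The limit $u_\infty$ is a product of fewer than $N$ factors $e_i(p)\in B^-\sr_iB^-$, so $u_\infty\cdot B^-$ is not opposite to $B^-$. But it equals $\bar u_\infty\cdot B^+$, which is opposite to $B^-$. The same contradiction applies to $v$. Thus the subsequence converges in $\TT_{>0}$.
\end{proof}

\section{Primitive stability and the Q-conditions}\label{sec:ps}

\subsection{Definitions and the easy implications}

\begin{definition}
Let $\rho:\F_2\to G$ be a representation.
\begin{enumerate}
\item It is \emph{primitive stable} if there are $m,c>0$ with $|\rho(u)|\ge m|u|-c$ for all subwords $u$ of axes of primitive elements. It is \emph{robustly} so if the same $m,c$ work on a neighborhood of $\rho$.
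\item It is \emph{primitive displacing} if there are $m,c>0$ with $\ell(\rho(w))\ge m\|w\|-c$ for all primitive $w$.
\item It satisfies the \emph{Q-conditions} if $\ell(\rho(w))>0$ for all primitive $w$ and, for every $K$, only finitely many primitive conjugacy classes have $\ell(\rho(w))\le K$.
\end{enumerate}
\end{definition}

\noindent Condition (c) is the formulation (BQb) of \cite{Sch25}. For $\PSL(2,\C)$ it is equivalent to Bowditch's original condition, by \cite{Bow,TWZ}.

\begin{proposition}\label{prop:easy}
We have $\RPS\subset\PS\subset\PD\subset\BQ$, and no character in $\BQ$ is recurrent. The set $\RPS$ is open and invariant, and $\Out(\F_2)$ acts on it properly discontinuously.
\end{proposition}

\begin{proof}
Applying (a) to powers of $w$ gives $\ell(\rho(w))\ge m\|w\|$. Assume (b). The finiteness in (c) is then clear. For a basis $(x,y)$ we have $m\|x^ky\|-c\le|\rho(x)^k|+|\rho(y)|$, and letting $k\to\infty$ gives $\ell(\rho(x))>0$.

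If $[\rho]\circ\psi_n\to[\rho]$, then $\ell(\rho\psi_n(a))$ and $\ell(\rho\psi_n(b))$ are bounded. Under (c) this leaves finitely many possibilities for $\psi_n\in\GL(2,\Z)$.

The last assertion follows by Minsky's argument \cite{Min}. Openness holds by definition. Invariance holds because an automorphism of $\F_2$ is a quasi-isometry that takes primitive axes uniformly close to primitive axes. On a compact subset of $\RPS$ we have $m\|w\|\le\ell(\rho(w))\le M\|w\|$ for primitive $w$, with uniform constants. If $[\rho]$ and $[\rho]\circ\psi$ both lie in this subset, then $\|\psi(a)\|,\|\psi(b)\|\le M/m$.
\end{proof}

\subsection{A criterion for robust primitive stability}

A matrix is \emph{proximal} if it has exactly one eigenvalue of maximal modulus, counted with multiplicity.

\begin{definition}\label{def:transverse}
A pair $(x,y)\in G^2$ is \emph{transverse} if there is a continuous representation $\sigma:G\to\GL(n,\C)$, $n\ge2$, such that $\sigma(x)$ is proximal and $\tr(\Pi\sigma(y))\ne0$, where $\Pi$ is the spectral projection onto the top eigenline of $\sigma(x)$. A representation of $\F_2$ is \emph{transverse} if it sends every basis to a transverse pair.
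\end{definition}

We use the following weak form of the avalanche principle of Goldstein and Schlag \cite{GS}; see \cite{DK} for versions in all dimensions.

\begin{lemma}\label{lem:avalanche}
Let $0<\eta\le1$, and let $g_1,\dots,g_n$ be matrices such that, for all $i$,
\begin{equation}\label{eqn:avalanche}
\|g_ig_{i+1}\|>\eta\|g_i\|\|g_{i+1}\|,\qquad \|\Lambda^2g_i\|<\frac{\eta^2}{10}\|g_i\|^2,\qquad \|g_i\|>\frac4\eta .
\end{equation}
Then $\|g_1\cdots g_n\|\ge2^n$.
\end{lemma}

\begin{proof}
The singular value decomposition gives $h_i:=g_i/\|g_i\|=u_iv_i^*+r_i$, with unit vectors $u_i,v_i$, with $u_i^*r_i=0$, and with $\|r_i\|\le\eta^2/10$. The first inequality implies $|v_i^*u_{i+1}|\ge4\eta/5$.

Let $z$ be a unit vector with $c:=|v_{i+1}^*z|\ge\eta/2$. Then $\|r_{i+1}\|\le\eta c/5$, so $c\le\|h_{i+1}z\|\le6c/5$ and
\[
|v_i^*h_{i+1}z|\ge\tfrac35\eta c\ge\tfrac\eta2\|h_{i+1}z\|.
\]
Starting from $z=v_n$, induction gives $\|h_1\cdots h_n\|\ge(\eta/2)^n$.
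\end{proof}

At irrational slopes, the next proof adapts an argument of Damanik and Lenz \cite{DL} for $\SL(2,\R)$-cocycles.

\begin{proposition}\label{prop:criterion}
Suppose that $\rho$ is transverse, and that every irrational slope is a limit of slopes of primitive elements $w_n$ with $\inf_n\ell(\rho(w_n))/\|w_n\|>0$. Then $\rho$ is robustly primitive stable.
\end{proposition}

\begin{proof}
Consider an irrational slope, or one side of a rational slope. We shall find $\sigma$ and $\eta$, and cut the axes of nearby Christoffel words into blocks of bounded length, so that the images under $\sigma\rho$ of consecutive blocks satisfy \eqref{eqn:avalanche}.

This suffices. Only finitely many pairs of blocks occur, so \eqref{eqn:avalanche} persists near $\rho$. Since $\log\|\sigma(g)\|\le C|g|+C$, Lemma~\ref{lem:avalanche} gives a uniform linear lower bound on all subwords of these axes. Compactness of the circle of slopes then finishes the proof.

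\emph{Rational slopes.} Take $x,y$ from Lemma~\ref{lem:words}(a), and take $\sigma$ from the transversality of $(\rho(x),\rho(y))$. The spectral radius $\lambda$ of $\sigma\rho(x)$ exceeds $1$, because $\det\sigma=1$. There are $C\ge1$ and $\delta<1$ such that the image $g$ of any positive word of length $n$ in $\{x,y\}$ with at most one $y$ satisfies
\[
C^{-1}\lambda^n\le\|g\|\le C\lambda^n,\qquad\|\Lambda^2g\|\le C(\delta\lambda^2)^n .
\]
For the lower bound, consider $\Pi g\Pi$ and use $\Pi\sigma\rho(y)\Pi\ne0$. Now take $\eta=C^{-3}/2$ and blocks of length $k$ in $\{x,y\}$, with $k$ large.

\emph{An irrational slope $\xi$.} For $0\le j\le D$, let $M_j(n)$ be the maximum of $\log\|\Lambda^j\Ad\rho(u)\|$ over the words $u\in\mathcal L_\xi$ of length $n$. By subadditivity, $M_j(n)/n$ converges to its infimum $\lambda_j$. We have $\lambda_0=\lambda_D=0$. Lemma~\ref{lem:words}(b) gives $\limsup_n\ell(\rho(w_n))/\|w_n\|\le M_1(k)/k$ for every $k$, so $\lambda_1>0$.

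Let $q\to\infty$ as in Lemma~\ref{lem:words}(c). Any $u\in\mathcal L_\xi$ with $|u|<q$ occurs in a word $u'uu''$ realizing $M_j(3q)$. Therefore
\[
3q\lambda_j-M_j(|u'|)-M_j(|u''|)\le\log\|\Lambda^j\Ad\rho(u)\|\le M_j(|u|),
\]
and both ends equal $\lambda_j|u|+o(q)$, uniformly in $u$.

Take blocks of length $k=\lfloor(q-1)/2\rfloor$. The $j$th singular value of a block is $e^{\gamma_jk+o(k)}$, where $\gamma_j=\lambda_j-\lambda_{j-1}$. The $\gamma_j$ are thus non-increasing, with $\gamma_1>0$ and sum zero. Choose $j$ with $\gamma_1=\gamma_j>\gamma_{j+1}$, and let $\sigma=\Lambda^j\Ad$. By Lemma~\ref{lem:words}(b), consecutive blocks of nearby axes have images $g,g'$ with
\[
\|g\|=e^{\lambda_jk+o(k)},\qquad\|gg'\|=e^{2\lambda_jk+o(k)},\qquad \frac{\|\Lambda^2g\|}{\|g\|^2}=e^{-(\gamma_j-\gamma_{j+1})k+o(k)} .
\]
As $\lambda_j>0$, we obtain \eqref{eqn:avalanche} with $\eta=e^{-\epsilon k}$, for small fixed $\epsilon>0$ and large $q$.
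\end{proof}

\section{The Q-conditions imply primitive stability almost everywhere}\label{sec:pf1}

In this section we prove Theorem~\ref{I}. Lemma~\ref{lem:sublevel} lets us transfer Proposition~\ref{prop:positive} from the positive points to $\X$, outside a set of finite measure. Lemma~\ref{lem:growth} turns the resulting inequalities into linear growth.

\subsection{Lemma on the size of rational functions}

For $z\in\TT$ put $\Log z=(\log|z_j|)_j\in\R^D$. For a non-zero polynomial $P$, let $P^{\rm tr}(\zeta)$ be the maximum of $\langle m,\zeta\rangle$ over the exponents $m$ occurring in $P$. For $f=P/Q$ put $f^{\rm tr}=P^{\rm tr}-Q^{\rm tr}$. This is a continuous, positively homogeneous function on $\R^D$. For fixed $\zeta$ and generic $z\in\TT_{>0}$,
\begin{equation}\label{eqn:trop}
\log|f(ze^{s\zeta})|=sf^{\rm tr}(\zeta)+O(1)\qquad(s\to+\infty).
\end{equation}

\begin{lemma}\label{lem:sublevel}
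Let $Y\subset\TT$ be a semialgebraic set of real dimension $D$, with the measure obtained by restricting $|\omega|$ to its smooth part. Then subsets of $Y$ on which $\Log$ is bounded have finite measure. For every rational function $f\ne0$ there is $A$ such that
\[
\big|\log|f(z)|-f^{\rm tr}(\Log z)\big|\le A\log(2+|\Log z|)
\]
for all $z\in Y$ outside a set of finite measure.
\end{lemma}

\begin{proof}
For $n\in\Z^D$, let $Y_n$ be the part of $Y$ where $\Log z\in n+[0,1]^D$. On $Y_n$ use the coordinates $z_j'=e^{-n_j}z_j$. Then $1\le|z_j'|\le e$ and $|\omega|\le|dz_1'\wedge\dots\wedge dz_D'|$.

Let $f_1,\dots,f_D$ be polynomials of bounded degree, and suppose $|f_j|\le r_j$ on a Borel set $Y'\subset Y_n$. We claim that
\begin{equation}\label{eqn:area}
\int_{Y'}|df_1\wedge\dots\wedge df_D|\le Cr_1\cdots r_D,
\end{equation}
where $C$ depends only on $Y$ and the degree. Separating real and imaginary parts reduces this to $2^D$ integrals involving real polynomial maps $Y\to\R^D$. Almost all fibers of such a map are finite. Their cardinalities are bounded in terms of $Y$ and the degree, since the finite members of a semialgebraic family have bounded size \cite{BCR}. The area formula now gives \eqref{eqn:area}. In particular each $Y_n$ has finite measure.

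It suffices to treat a polynomial $f$, say of degree $m$. On $Y_n$ write $f(z)=M_nP_n(z')$, where $M_n>0$ and the largest coefficient of $P_n$ has modulus one. Then $\log M_n=f^{\rm tr}(\Log z)+O(1)$ and $|P_n(z')|\le C$. By compactness there is $c\in(0,1)$ such that, at each such $z'$, some partial derivative of $P_n$ of order between $0$ and $m$ has modulus at least $c$.

Let $\epsilon<c$, and suppose that $|P_n(z')|<\epsilon^{m+1}$. Let $j$ be the least order for which some derivative has modulus at least $\epsilon^{m+1-j}$ at $z'$. Then $1\le j\le m$, and there are a derivative $Q$ of order $j-1$ and an index $i$ with
\[
|Q(z')|<\epsilon^{m+2-j},\qquad|\partial_iQ(z')|\ge\epsilon^{m+1-j}.
\]
Apply \eqref{eqn:area} with $f_i=Q$ and $f_l=z_l'$ for $l\ne i$. It shows that these two conditions define a set of measure at most $C\epsilon$. There are boundedly many choices of $(j,Q,i)$. Take $\epsilon=(2+|n|)^{-D-1}$, discard the finitely many $Y_n$ for which $\epsilon\ge c$, and sum over $n$.
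\end{proof}

\subsection{An invariant measure}

\begin{definition}
A pair $(x,y)\in G^2$ is \emph{$A$-generic} if $x$ is regular semisimple and, with $E=A\log(2+\ell(x)+\ell(y))$,
\[
\Big|\ell(y)-\max_{\nu\in\Phi\cup\{0\}}\log|c_\nu(x,y)|\Big|\le E,\qquad
\min_{\nu\in\Phi}\log|c_\nu(x,y)|\ge-\ell(y)-E .
\]
\end{definition}

\noindent By \eqref{eqn:c}, this property is unchanged if $x$ or $y$ is inverted.

\begin{proposition}\label{prop:measure}
There are a constant $A$ and an $\SL(2,\Z)$-invariant measure $\mu$ in the measure class of $\X$ for which the following sets of characters $[x,y]$ have finite measure:
\begin{enumerate}
\item for each $K$, the set where $\ell(x)+\ell(y)\le K$;
\item the set where $(x,y)$ or $(y,x)$ is not $A$-generic.
\end{enumerate}
\end{proposition}

\begin{proof}
A generic pair in $\GG^2$ has closed orbit and trivial centralizer. By Proposition~\ref{prop:chart}, there is a smooth dense Zariski open set $\XX'\subset\XX$ over which $\GG^2\to\XX$ is a principal bundle and $\pi$ is a finite covering. Its preimage $\X'\subset\X$ has full measure and is a manifold of real dimension $D$.

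The differential of $\X'\to\XX'$ sends real bases to complex bases. Its fibers have at most $[\GG(\R):G]$ points, because an element conjugating one such real pair to another is unique, and hence real. Pulling $|\omega|$ back by a local branch of $\pi^{-1}$ thus gives a positive density on $\X'$. Let $\mu$ be the sum of these densities over all branches. It is invariant by Proposition~\ref{prop:chart}.

Let $Y\subset\TT$ be the preimage under $\pi$ of the image of $\X'$. It is semialgebraic of dimension $D$. A Borel subset of $\X'$ has finite $\mu$-measure as soon as \emph{all} the points of $Y$ lying over it belong to a set of finite measure. The conditions in (a) and (b) depend only on the point of $\XX'$, so we may work on $Y$.

By Proposition~\ref{prop:positive}(b) and \eqref{eqn:trop}, the function $\max\{\tau(x)^{\rm tr},\tau(y)^{\rm tr}\}$ is positive on $\R^D\setminus\{0\}$. By homogeneity it is at least $c|\zeta|$ at $\zeta$, for some $c>0$. Since $\log|\tau(g)|\le\ell(g)+\log D$, Lemma~\ref{lem:sublevel} gives
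\begin{equation}\label{eqn:size}
|\Log z|\le C\big(1+\ell(x)+\ell(y)\big)
\end{equation}
outside a set of finite measure. This proves (a).

Consider one of the three lists of numbers in Proposition~\ref{prop:positive}(a): the eigenvalues of $\Ad y$, the $c_\nu$, or the $c_\nu^{-1}$. Its $j$th elementary symmetric function $f_j$ is a rational function on $\TT$, and $0<f_j\le C\tau(y)^j$ on $\TT_{>0}$. By \eqref{eqn:trop}, $f_j^{\rm tr}\le j\,\tau(y)^{\rm tr}$. At any point, each member of the list has modulus at most $2\max_j|f_j|^{1/j}$.

By Lemma~\ref{lem:sublevel} and \eqref{eqn:size}, there is therefore $A'$ such that, outside a set of finite measure,
\[
\max\Big\{\ell(y),\ \max_{\nu\in\Phi}\big|\log|c_\nu|\big|\Big\}\le\log|\tau(y)|+A'\log\big(2+\ell(x)+\ell(y)\big).
\]
Together with $\sum_\nu c_\nu=\tau(y)$ and $\log|\tau(y)|\le\ell(y)+\log D$, this shows that $(x,y)$ is $A$-generic for a suitable $A$. The same argument applies to $(y,x)$.
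\end{proof}

\subsection{Lemma on linear growth}

The next lemma plays the role of Bowditch's Fibonacci growth estimate \cite{Bow}, with approximate convexity in place of trace identities.

\begin{lemma}\label{lem:growth}
Let $l\ge0$ be an even function on the primitive vectors of $\Z^2$, let $A>0$, and put $E(x,y)=A\log(2+l(x)+l(y))$. Assume that for each $K$ only finitely many bases satisfy $l(x)+l(y)\le K$. Assume also that for each basis $(x,y)$ there are a convex $l(x)$-Lipschitz function $g:\R\to\R$ and a number $\beta$ such that, for all $k\in\Z$,
\begin{align}
|l(kx+y)-g(k)|&\le E(x,kx+y),\label{eqn:H1}\\
|k\,l(x)+\beta|&\le l(kx+y)+E(x,kx+y).\label{eqn:H2}
\end{align}
Then the convergents $w_n\in\Z^2$ of every irrational slope satisfy $\limsup l(w_n)/\|w_n\|>0$.
\end{lemma}

\begin{proof}
Represent the slope by a vector $\xi$. The continued fraction algorithm gives bases $(w_n,w_{n-1})$ in the quadrant of $\xi$, integers $k_n\ge1$ and numbers $\theta_n>\theta_{n+1}>0$ with
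\[
w_{n+1}=k_nw_n+w_{n-1},\qquad \xi=\theta_nw_n+\theta_{n+1}w_{n-1},\qquad\theta_n=k_n\theta_{n+1}+\theta_{n+2}.
\]
In particular $\theta_n\ge2\theta_{n+2}$ and $\theta_n\|w_n\|\le\|\xi\|$. Put
\[
l_n=l(w_n),\qquad h_n=l(w_n+w_{n-1}),\qquad M_n=2+l_{n-1}+l_n+h_n,\qquad \epsilon_n=A\log M_n .
\]
Let $g_n$ be the convex function for the basis $(w_n,w_{n-1})$. By \eqref{eqn:H1}, its values at $0$ and $1$ are within $\epsilon_n$ of $l_{n-1}$ and $h_n$. Its values at $k_n$ and $k_n+1$ are within $\epsilon_{n+1}$ of $l_{n+1}$ and $h_{n+1}$. Below, constants depend only on $A$.

\emph{Step 1: the errors are summable.} The Lipschitz bound gives $h_n\le l_{n-1}+l_n+2\epsilon_n$ and $l_{n+1}\le l_{n-1}+k_nl_n+\epsilon_n+\epsilon_{n+1}$. Absorbing the logarithms, we get
\begin{equation}\label{eqn:M}
M_n\le C(1+l_{n-1}+l_n),\qquad M_{n+1}\le Ck_nM_n .
\end{equation}
For $n\ge m$ we have $k_m\cdots k_{n-1}\le\theta_m/\theta_n$ and $2^{\lfloor(n-m)/2\rfloor}\le\theta_m/\theta_n$. Hence $\epsilon_n\le\epsilon_m+C+C\log(\theta_m/\theta_n)$, and so
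\begin{equation}\label{eqn:sum}
\sum_{n\ge m}\theta_n\epsilon_n\le C\theta_m\epsilon_m .
\end{equation}

\emph{Step 2: an almost increasing quantity.} Let
\[
S_n=\theta_n(h_n-l_{n-1})+\theta_{n+1}(h_n-l_n),
\]
and let $\delta=g_n(1)-g_n(0)\ge h_n-l_{n-1}-2\epsilon_n$. Convexity of $g_n$ gives
\[
h_{n+1}-l_{n+1}\ge\delta-2\epsilon_{n+1},\qquad h_{n+1}\ge h_n+k_n\delta-\epsilon_n-\epsilon_{n+1}.
\]
Using $\theta_n=k_n\theta_{n+1}+\theta_{n+2}$, we obtain
\[
S_{n+1}\ge S_n-3\theta_n\epsilon_n-3\theta_{n+1}\epsilon_{n+1}.
\]
Suppose now that $l_n=o(\|w_n\|)$. Then $S_n\to0$ by \eqref{eqn:M}, so \eqref{eqn:sum} gives $S_m\le C\theta_m\epsilon_m$ for every $m$. In other words,
\begin{equation}\label{eqn:mean}
h_m\le\frac{\theta_ml_{m-1}+\theta_{m+1}l_m}{\theta_m+\theta_{m+1}}+C\epsilon_m .
\end{equation}

\emph{Step 3: a contradiction.} By the finiteness assumption, $(l_n)$ is unbounded. Choose $n$ such that $K:=l_{n+1}$ is large and $l_j\le K$ for all $j\le n$. By \eqref{eqn:M}, $\epsilon_j=O(\log K)$ for $j\le n+1$.

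Since $l_{n+1}\ge l_{n-1}$, convexity of $g_n$ gives $h_{n+1}\ge K-O(\log K)$. In \eqref{eqn:mean} with $m=n+1$, the weight of $l_n$ is at least $1/2$. It follows that both $l_n$ and $h_{n+1}$ equal $K+O(\log K)$.

Next, $w_n-w_{n-1}=(k_{n-1}-1)w_{n-1}+w_{n-2}$. Convexity of $g_{n-1}$ on $[0,k_{n-1}]$ and \eqref{eqn:H1} give $l(w_n-w_{n-1})\le K+O(\log K)$.

Finally, add the inequalities \eqref{eqn:H2} for the basis $(w_n,w_{n-1})$ at $k=k_n+1$ and at $k=-1$:
\[
(k_n+2)\,l_n\le h_{n+1}+l(w_n-w_{n-1})+O(\log K).
\]
Thus $3K\le2K+O(\log K)$, which fails for large $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{I}}

\begin{proof}
We begin with the standard argument behind the Hopf decomposition. For $V$ in a countable base of $\X$ and $j\ge1$, let $W$ be the set of $\chi\in V$ such that $\chi\circ\psi\in V$ for at most $j$ elements $\psi\in\Out(\F_2)$. These countably many Borel sets cover the non-recurrent characters. Each point of $\X$ lies in at most $j$ of the translates $W\circ\psi$. Hence, if $\mu(Z)<\infty$,
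\[
\int_W\#\{\psi\in\SL(2,\Z)\mid\chi\circ\psi\in Z\}\,d\mu(\chi)=\sum_\psi\mu\big((W\circ\psi)\cap Z\big)\le j\mu(Z)<\infty .
\]
Apply this to the sets in Proposition~\ref{prop:measure}, which are symmetric in $x$ and $y$. For almost every non-recurrent $[\rho]$, we find that only finitely many conjugacy classes of bases have $\ell(\rho(x))+\ell(\rho(y))\le K$, for each $K$, and that all but finitely many have $A$-generic image.

Moreover, almost every $\rho$ has the following properties for every basis $(x,y)$: the element $\rho(x)$ is regular semisimple, no $c_\nu(\rho(x),\rho(y))$ vanishes, and $(\rho(x),\rho(y))$ is transverse if $\ell(\rho(x))>0$. Indeed, in the last case $\rho(x)$ is proximal in some exterior power of $\mathfrak g$. For fixed $\rho(x)$, each remaining condition is then ensured by the non-vanishing of an analytic function of $\rho(y)$ that is non-zero at the identity. There are countably many bases, and a change of basis preserves Haar measure.

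Let $[\rho]$ be non-recurrent and have all these properties. After enlarging $A$, the image of \emph{every} basis is $A$-generic.

Suppose $\ell(\rho(x))=0$ for some basis $(x,y)$. Being semisimple, $\rho(x)$ lies in a compact subgroup, so $\rho(x^ky)\to\rho(y)$ along a sequence $k\to\infty$. This would make $[\rho]$ recurrent. Hence $\ell(\rho(x))>0$ for all primitive $x$, and $\rho$ is transverse.

Regard $l=\ell\circ\rho$ as a function on primitive vectors. For a basis $(x,y)$ put
\[
g(k)=\max_{\nu\in\Phi\cup\{0\}}\Big(k\log|\rho(x)^\nu|+\log|c_\nu(\rho(x),\rho(y))|\Big),
\]
and put $\beta=\log|c_\nu(\rho(x),\rho(y))|$ for a root $\nu$ with $\log|\rho(x)^\nu|=l(x)$. The function $g$ is convex and $l(x)$-Lipschitz. By \eqref{eqn:c}, the $A$-genericity of $(\rho(x),\rho(x^ky))$ gives \eqref{eqn:H1} and \eqref{eqn:H2}. Lemma~\ref{lem:growth} and Proposition~\ref{prop:criterion} now show that $\rho$ is robustly primitive stable.

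The remaining assertions follow from Proposition~\ref{prop:easy}, since a domain of discontinuity contains no recurrent character.
\end{proof}

\subsection{On the Anosov version of primitive stability}\label{sec:anosov}

The definition in \cite{GGKW,KK} requires a fixed simple root to grow linearly along all primitive axes. In Proposition~\ref{prop:criterion}, by contrast, the representation $\sigma$ depends on the slope. This freedom is necessary.

Let $G=\PSL(2,\R)^2$, let $h$ be hyperbolic, and put $\rho(a)=(h,1)$ and $\rho(b)=(1,h)$. Then $\rho$ is primitive displacing, so it lies in $\RPS$ by Theorem~\ref{II}. Near $\rho$ there is an open set of representations for which $a$ is elliptic in the second factor and $b$ is elliptic in the first. These are not recurrent, yet neither simple root grows along all primitive axes.

\section{The interior of the primitive stable set}\label{sec:pf2}

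\subsection{Perturbing a non-transverse pair}

The following lemma is related to He's description of the boundary of the unipotent variety \cite{He}. Its second step follows the idea of Friedland's solution of the multiplicative inverse eigenvalue problem \cite{Fri}.

\begin{lemma}\label{lem:perturb}
Suppose $G$ is complex and $(x,y)\in G^2$ is not transverse. Then every neighborhood of $(x,y)$ contains a pair $(x',y')$ such that $x'^ky'$ is unipotent for some $k\ge1$.
\end{lemma}

\begin{proof}
We work in the simply connected cover $\widetilde G$. In this proof, $T$ denotes a maximal torus of $\widetilde G$, $T_c$ its maximal compact subgroup, and $r=\dim_\C T$.

\emph{Step 1: normalization.} Transversality depends only on $y$ and the hyperbolic part of $x$. After conjugation, $x=e^Hx_cx_u$ with commuting factors, where $e^H\in T$ is hyperbolic, $x_c\in T_c$, and $x_u$ is a unipotent element of a Borel subgroup containing $T$. A small generic change of $x_c$ in $T_c$ makes $x$ semisimple and keeps its hyperbolic part. After another conjugation we may thus assume $x=e^Hx_c\in T$.

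For a Weyl chamber, let $\alpha_i$, $\varpi_i$ and $V_i$ be the simple roots, fundamental weights and fundamental representations. For an extremal weight $\nu$ of $V_i$, let $\Delta_\nu$ be the diagonal matrix coefficient at its weight line. Consider a closed chamber containing $H$ and a set of indices $I$ such that
\[
\alpha_j(H)=0\quad(j\notin I),\qquad\Delta_{\varpi_i}(y)=0\quad(i\in I).
\]
The set $I=\{i\mid\alpha_i(H)>0\}$ qualifies. Otherwise a representation of $G$ whose highest weight is a multiple of some $\varpi_i$ would show that $(x,y)$ is transverse.

Choose the chamber and $I$ with $|I|$ maximal. Let $J$ be the complement of $I$, and let $W_J$ be the group generated by the corresponding simple reflections. It fixes $H$ and the $\varpi_i$ with $i\in I$. So maximality implies
\begin{equation}\label{eqn:minors}
\Delta_{\sw\varpi_j}(y)\ne0\qquad(\sw\in W_J,\ j\in J).
\end{equation}
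After a small change of $H$, we may assume that $\alpha_i(H)>0$ exactly for $i\in I$.

Let $T_J\subset T$ be the subtorus generated by the coroots indexed by $J$. Define holomorphic maps $\Psi_k:T_J\times\widetilde G\to\C^r$ by
\[
\Psi_k^i(t,g)=e^{-k\varpi_i(H)}\big(\tr_{V_i}(e^{kH}tg)-\dim V_i\big).
\]
As $k\to\infty$ they converge locally uniformly to a map $\Psi$. For $i\in I$ we have $\Psi^i(t,g)=\Delta_{\varpi_i}(g)$. For $j\in J$, the function $\Psi^j$ is, up to an additive constant, the trace of the diagonal block of $tg$ on the top eigenspace of $H$ in $V_j$.

\emph{Step 2: the zeros of $\Psi$.} For $g$ near $y$, we claim that the map $(\Psi^j(\cdot,g))_{j\in J}:T_J\to\C^J$ is proper. Let $t\to\infty$ in $T_J$. Along a subsequence there are $\sw\in W_J$ and $j\in J$ such that $|t^{\sw\alpha_{j'}}|\ge1$ for all $j'\in J$ and $|t^{\sw\alpha_j}|\to\infty$. Every weight in the top eigenspace other than $\sw\varpi_j$ has the form
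\[
\sw\Big(\varpi_j-\alpha_j-\sum_{j'\in J}n_{j'}\alpha_{j'}\Big),\qquad n_{j'}\ge0 .
\]
On $T_J$, the weight $\varpi_j$ is a non-negative combination of the $\alpha_{j'}$ in which $\alpha_j$ has positive coefficient. Thus $|t^{\sw\varpi_j}|\to\infty$, and \eqref{eqn:minors} gives $\Psi^j(t,g)\sim t^{\sw\varpi_j}\Delta_{\sw\varpi_j}(g)\to\infty$. This proves the claim.

The fibers of this map are compact analytic subsets of $T_J$, hence finite. Its image is then an analytic set of full dimension, hence all of $\C^J$. In particular $\Psi(t_0,y)=0$ for some $t_0$.

The function $\Delta_{\varpi_i}$ has no zero on the Bruhat cell $B^-\sw B^+$ unless $\sr_i$ occurs in $\sw$. The codimension of this cell is the length of $\sw$. So the common zero set of the $\Delta_{\varpi_i}$, $i\in I$, has codimension at least $|I|$ in $\widetilde G$. Near $(t_0,y)$, the set $\Psi^{-1}(0)$ projects into it with finite fibers, and therefore has codimension at least $|I|+|J|=r$.

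\emph{Step 3: conclusion.} There is thus an $r$-dimensional complex disk through $(t_0,y)$ on which this point is an isolated zero of $\Psi$. By Rouch\'e's theorem in several variables, $\Psi_k$ has zeros $(t_k,y_k)\to(t_0,y)$. The element $e^{kH}t_ky_k$ has the same fundamental characters as the identity, so it is unipotent.

The $k$-torsion points become dense in $T_c$ as $k\to\infty$, and $t_k$ is bounded. So $t_k$ has a $k$th root $t_k'\in T$ with $t_k'\to x_c$. Take $(x',y')=(e^Ht_k',y_k)$ for large $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{II}}

\begin{proof}
For every $G$, a transverse primitive displacing representation is robustly primitive stable by Proposition~\ref{prop:criterion}. Also $\RPS\subset\operatorname{int}\PS\subset\operatorname{int}\PD$.

Suppose $G$ is complex and $\rho$ is not transverse. By Lemma~\ref{lem:perturb}, there are representations arbitrarily close to $\rho$ that send a primitive element to a unipotent one. They violate the Q-conditions, so $[\rho]\notin\operatorname{int}\PD$. This proves the first assertion.

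Now suppose $X$ is a product of rank one spaces and $\rho$ is primitive displacing. Let $(x,y)$ be the image of a basis; we must show that it is transverse. In some factor, $\limsup\ell(x^ky)/k>0$. We work in that factor. There $x$ is loxodromic, with attracting and repelling points $x^+$ and $x^-$.

If $yx^+=x^-$, then $yx^jo$ and $x^{-j}o$ stay a bounded distance apart as $j\to\infty$. Hence $x^ky$ moves $x^{\lfloor k/2\rfloor}o$ a bounded distance, a contradiction. So $yx^+\ne x^-$, that is, $y$ lies in the open Bruhat cell $N^-P^+$ determined by $x^\pm$. The element $x$ is proximal in the exterior power of the adjoint representation of degree $\dim N^-$, and $\tr(\Pi\sigma(\cdot))$ has no zero on this cell.
\end{proof}

\begin{question}
Does the equality $\operatorname{int}\PD=\operatorname{int}\PS$ hold for every real group? Does $\operatorname{int}\BQ=\RPS$ hold for every complex group? We have proved these only up to sets of measure zero.
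\end{question}

\section{Primitive displacing without primitive stability}\label{sec:pf3}

We construct the example from matrices with non-negative entries, so that lower bounds can be read off from paths in a finite graph.

\subsection{A finite permutation action}

Let $(t_0,\dots,t_8)=(0,0,0,1,0,1,0,0,0)$ and
\[
u_k=a^{k+t_0}b\,a^{k+t_1}b\cdots a^{k+t_8}b .
\]
The word $w_k=a^{k+1}b\,a^kb\,a^kb\,a^{k+1}b\,a^kb$ is the image of the primitive word $ab^3ab^2$ under the automorphism $b\mapsto a^kb$. The word $u_kb^{-1}$ is a subword of $w_k^2$, and hence of a primitive axis.

\begin{lemma}\label{lem:finite}
There are a finite set $\Omega$ with a right action of $\F_2$, and a subset $P=\{p_0,\dots,p_8\}$ of nine points, with the following properties.
\begin{enumerate}
\item The element $a^2$ acts trivially, $a$ fixes $p_0$ and $p_8$, and $p_ia^{t_i}b=p_{i+1}$, where $p_9=p_0$.
\item If $z=a^{j_1}b\cdots a^{j_{14}}b$ and the parities of $j_1,\dots,j_{14}$ form a balanced word in $\{0,1\}$, then $Pz\cap P=\emptyset$.
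\end{enumerate}
\end{lemma}

\begin{proof}
Start with $P$ and seven further points $p_1a,\dots,p_7a$, and define $b$ partially by (a). Then perform the following operation $14$ times. For each point at which $b$ is undefined, add two new points exchanged by $a$, and let $b$ send the given point to one of them. Finally, extend the partial injection $b$ to a permutation, as in the usual proof of M.~Hall's theorem.

Follow a point of $P$ through the $14$ blocks $a^jb$ of $z$. Once it leaves $P$, it passes through successive generations of new points and does not return. If it stays in $P$, the parity word matches a subword of the periodic pattern
\[
\cdots\ast0010100\ast{}\ast0010100\ast\cdots,
\]
where each $\ast$ is arbitrary. Having length $14$, it then contains both $101$ and a word $00{\ast}{\ast}00$. The latter contains either $000$, or both $00$ and $11$. In either case the parity word is not balanced.
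\end{proof}

\subsection{Proof of Theorem~\ref{III}}

\begin{proof}
We index rows and columns by the subsets $S\subset\Omega$. Write $1_S$ for the indicator function of $S$, and put $c(S)=1_S(p_8)-1_S(p_0)$. By Lemma~\ref{lem:finite}(a), for all $j\in\Z$,
\begin{equation}\label{eqn:cob}
c(Sa)=c(S),\qquad c(S)=1_{Sa^jb}(p_0)-1_S(p_0).
\end{equation}
Call $S$ \emph{pure} if it contains $P$ or is disjoint from $P$. Number the pure sets so that $\emptyset$ is not the first. Let $J$ be the block diagonal matrix equal to $(\min\{i,j\})$ on the pure sets and to the identity on the others. Then $\det J=1$.

Let $\rho(a)$ have entry $2^{c(S)}$ in position $(S,Sa)$ and zeros elsewhere. Let $\rho(b)$ be the permutation matrix of $S\mapsto Sb$, multiplied on the right by $J$. Since $\sum_Sc(S)=0$, both determinants are $\pm1$. Adding one coordinate to correct the signs gives a representation into $\SL(d,\R)$, and hence into $\PSL(d,\R)$. The function $\ell$ is at least the logarithm of the spectral radius of these matrices.

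An entry of a product is a sum of weights of paths. The letter $a^{\pm1}$ moves $S$ to $Sa$ with weight $2^{\pm c(S)}$. The letter $b$ moves $S$ to $Sb$; if $Sb$ is pure, the path may then stay or jump to any pure set. All $b$-steps have weight at least $1$.

\emph{The representation is not primitive stable.} Let $k$ be even. The words $u_k$ and $u_0$ have the same paths. Let $S_i$ be the position of such a path after $i$ blocks. We claim that
\[
\sum_{j<i}c(S_j)=1_{S_i}(p_0)-1_{S_i}(p_i)\qquad(0\le i\le9).
\]
Both sides vanish for $i=0$. The move $S_i\mapsto S_ia^{t_i}b$ increases both sides by $c(S_i)$, by \eqref{eqn:cob} and Lemma~\ref{lem:finite}(a). A jump changes neither side, because the right side vanishes on pure sets. This proves the claim.

As $p_9=p_0$, the full sum is zero. So the weight of each path is independent of $k$, and $\rho(u_kb^{-1})=\rho(u_0b^{-1})$ for all even $k\ge0$.

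\emph{The representation is primitive displacing.} The matrix $\rho(a)$ has spectral radius $2$. Let $w$ be as in \eqref{eqn:form}, with $k_i\in\{k,k+1\}$ and $k\ge0$, and let $\lambda$ be the spectral radius of $\rho(w)$. Recall that the spectral radius of a non-negative matrix is at least each of its diagonal entries. The constant path at $\emptyset$ gives $\lambda\ge2^q$.

Write $w^{14}=z_1\cdots z_q$, where each $z_j$ consists of $14$ blocks. Their parity words are balanced, so $Pz_j$ and $Pz_j^{-1}$ are disjoint from $P$ by Lemma~\ref{lem:finite}(b). In particular they are pure.

If the exponents of $a$ are non-negative, follow $z_j$ without jumps from $Pz_j^{-1}$ to $P$. If they are non-positive, follow it from $P$ to $Pz_j$. By \eqref{eqn:cob}, the values of $c$ over the $14$ blocks add up to $1$ in the first case and to $-1$ in the second. Since $|c|\le1$, this path has weight at least $2^{k-14}$ in both cases. Jumps join these $q$ paths into a closed path, so $\lambda^{14}\ge2^{q(k-14)}$.

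As $\|w\|\le q(k+2)$, we conclude that
\[
\log_2\lambda\ge q\max\Big\{1,\frac k{14}-1\Big\}\ge\frac{q(k+2)}{30}\ge\frac{\|w\|}{30}.\qedhere
\]
\end{proof}

\begin{remark}
Viewed in $\PSL(d,\C)$, the same example shows that interiors are necessary in the first part of Theorem~\ref{II}. Our $d$ is very large, and we have not determined the smallest possible one.
\end{remark}

\begin{thebibliography}{GGKW17}
\small
\bibitem[BCR98]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem[Bow98]{Bow} B. H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. 77 (1998).
\bibitem[CMS26]{CMS} D. Chasteen-Boyd, S. Maloni and S. Schlich, \emph{Dynamics and geometry of character varieties for surface groups}, arXiv:2607.06473.
\bibitem[DL06]{DL} D. Damanik and D. Lenz, \emph{A condition of Boshernitzan and uniform convergence in the multiplicative ergodic theorem}, Duke Math. J. 133 (2006).
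\bibitem[DK16]{DK} P. Duarte and S. Klein, \emph{Lyapunov exponents of linear cocycles}, Atlantis Press, 2016.
\bibitem[Fl\'e25]{Fle} B. Fl\'echelles, \emph{Primitive stability and the Q-conditions for the rank two free group in hyperbolic $d$-space}, arXiv:2507.09771.
\bibitem[FG06]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).
\bibitem[Fri75]{Fri} S. Friedland, \emph{On inverse multiplicative eigenvalue problems for matrices}, Linear Algebra Appl. 12 (1975).
\bibitem[Gec17]{Geck} M. Geck, \emph{On the construction of semisimple Lie algebras and Chevalley groups}, Proc. Amer. Math. Soc. 145 (2017).
\bibitem[GS01]{GS} M. Goldstein and W. Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. 154 (2001).
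\bibitem[GGKW17]{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017).
\bibitem[He06]{He} X. He, \emph{Unipotent variety in the group compactification}, Adv. Math. 203 (2006).
\bibitem[KK21]{KK} I. Kim and S. Kim, \emph{Primitive stable representations in higher rank semisimple Lie groups}, arXiv:1504.08056.
\bibitem[LX20]{LX} J. Lee and B. Xu, \emph{Bowditch's Q-conditions and Minsky's primitive stability}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1812.04237.
\bibitem[Lot02]{Lot} M. Lothaire, \emph{Algebraic combinatorics on words}, Cambridge University Press, 2002.
\bibitem[Lus94]{Lus} G. Lusztig, \emph{Total positivity in reductive groups}, in Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994.
\bibitem[MR95]{MR} G. McShane and I. Rivin, \emph{A norm on homology of surfaces and counting simple geodesics}, Internat. Math. Res. Notices (1995).
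\bibitem[Min13]{Min} Y. Minsky, \emph{On dynamics of $\mathrm{Out}(F_n)$ on $\mathrm{PSL}_2(\C)$ characters}, Israel J. Math. 193 (2013).
\bibitem[MH40]{MH} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics II. Sturmian trajectories}, Amer. J. Math. 62 (1940).
\bibitem[Sch22]{Sch22} S. Schlich, \emph{Equivalence of primitive-stable and Bowditch actions of the free group of rank two on Gromov-hyperbolic spaces}, arXiv:2211.14546.
\bibitem[Sch25]{Sch25} S. Schlich, \emph{Bowditch representations in Gromov-hyperbolic spaces: characterizations, dynamics of $\mathrm{Out}(\mathbb F_2)$ and recognition}, arXiv:2511.10551.
\bibitem[Ser19]{Ser} C. Series, \emph{Primitive stability and Bowditch's BQ-condition are equivalent}, arXiv:1901.01396; revised as arXiv:2006.10403.
\bibitem[TWZ08]{TWZ} S. P. Tan, Y. L. Wong and Y. Zhang, \emph{Generalized Markoff maps and McShane's identity}, Adv. Math. 217 (2008).
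\end{thebibliography}

\end{document}
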